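\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\Vol}{\mathrm{Vol}}\newcommand{\codim}{\mathrm{codim}}
\newcommand{\CC}{\mathcal C}\newcommand{\CB}{\mathcal B}\newcommand{\bx}{\mathbf x}
\newcommand{\fg}{\mathfrak g}\newcommand{\fu}{\mathfrak u}\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf H}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integral Matrices with Prescribed Characteristic Polynomial and Prescribed Entries}
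\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi\in\Z[x]$ be monic and irreducible of degree $n$. We count the integral $n\times n$ matrices with characteristic polynomial $\chi$ in which a $k\times k$ block is prescribed. Without the block, this is the problem of Eskin--Mozes--Shah. With it, the variety is not a conjugacy class, and it lies beyond the square-root barrier of the circle method. For $n$ large in terms of $k$, we prove the Hardy--Littlewood formula for the smoothly weighted count, unconditionally, with a power saving and uniformly in the block. The key is a minor arc estimate whose exponent tends to infinity with $n$. It comes from a dimension growth argument for translated torus orbits in a torus bundle over the space of lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\chi\in\Z[x]$ be monic and irreducible of degree $n$. Denote by $X$ the variety of $n\times n$ matrices with characteristic polynomial $\chi$, and put $d=n(n-1)/2$. By a theorem of Eskin--Mozes--Shah \cite{EMS} (see also \cite{Sha}),
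\[\#\{A\in X(\Z):\|A\|\le T\}\sim C(\chi)T^d.\]
Cai--Deng \cite{CD} express $C(\chi)$ through the zeta function of the order $\Z[x]/(\chi)$, and treat number fields and reducible polynomials as well. These results belong to the program of Duke--Rudnick--Sarnak \cite{DRS} and Borovoi--Rudnick \cite{BR}, which tests the Hardy--Littlewood prediction on varieties with too few variables for the circle method.

That program depends on a transitive group action. The circle method is more flexible: where it applies, it usually allows further equations \cite{Bir}. So one would like to know whether the prediction remains true on subvarieties of $X$. The simplest ones are obtained by prescribing some entries. They are not orbits under conjugation. They are also beyond the square-root barrier, since there are $n^2$ variables and the degrees of the equations add up to more than $n^2/2$.

We prove the prediction for any fixed number of entries, once $n$ is large. Denote by $x^\flat$ the upper left $k\times k$ block of a matrix $x$. Let $\Omega_k\subset M_n(\R)$ be the Zariski open set of those $x$ for which the first $k$ columns of $x^{n-k}$ are linearly independent, and so are its first $k$ rows. For a fixed block, the result reads as follows.

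\begin{thm}\label{thm-fixed}
For each $k\ge1$ there is $n_0(k)$ with the following property. Let $n\ge n_0(k)$, $B\in M_k(\Z)$ and $w\in C_c^\infty(\Omega_k)$. Then, for some $c=c(n,k)>0$,
\[\sum_{A\in X(\Z),\ A^\flat=B}w(A/T)=C(\chi,B,w)\,T^{d-k^2}+O(T^{d-k^2-c}).\]
There are nilpotent $x\in\Omega_k$ with $x^\flat=0$. If $w\ge0$ is nonzero at one of them, then $C(\chi,B,w)>0$.
\end{thm}

The set $X(\Z)$ is a finite union of $\SL_n(\Z)$-conjugacy classes. Our main result treats each class and lets $B$ vary with $T$.

\begin{thm}\label{thm-main}
Let $n\ge n_0(k)$, let $\CC\subset X(\Z)$ be the $\SL_n(\Z)$-class of a matrix $A_0$, and let $w\in C_c^\infty(\Omega_k)$. Uniformly for $B\in M_k(\Z)$,
\[\sum_{A\in\CC,\ A^\flat=B}w(A/T)=\sigma_\infty(B,T)\prod_p\sigma_p(B)+O(T^{d-k^2-c}).\]
Here,
\begin{itemize}
\item $\sigma_p(B)$ is the limit, as $e\to\infty$, of $p^{ek^2}$ times the proportion of $\gamma\in\SL_n(\Z/p^e\Z)$ with $(\gamma^{-1}A_0\gamma)^\flat\equiv B$. The product converges uniformly in $B$.
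\item $\sigma_\infty(B,T)$ is the density at $B$ of the image of $w(x/T)\,d\mu_\CC(x)$ under $x\mapsto x^\flat$.
\item $\mu_\CC$ is the invariant measure on the $\SL_n(\R)$-class of $A_0$. It is the quotient of the Haar measures on $\SL_n(\R)$ and on the stabilizer of $A_0$ which give covolume one to the integral points.
\end{itemize}
\end{thm}

Thus a question about boundedly many entries of $A$ becomes a question about independent integer variables. Here is one instance.

\begin{cor}\label{cor-prime}
Let $n\ge n_0(k)$. Assume that $w\in C_c^\infty(\Omega_k)$ is nonnegative, and is nonzero at a nilpotent $x$ for which $x^\flat$ has positive entries. The sum of $w(A/T)$ over those $A\in X(\Z)$ for which all entries of $A^\flat$ are prime is asymptotic to a positive multiple of $T^d(\log T)^{-k^2}$.
\end{cor}

For $\theta\in(\R/\Z)^{k^2}$, put
\[S(\theta)=\sum_{A\in\CC}w(A/T)\,e(\theta\cdot A^\flat),\qquad \lambda(\theta)=\min_{q\ge1}\max(q,T\|q\theta\|),\]
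where $e(x)=e^{2\pi ix}$ and $\|q\theta\|$ is the distance to $\Z^{k^2}$. To detect $k^2$ equations, one has to save more than $T^{k^2}$ in $S(\theta)$ for most $\theta$. Most of the paper is devoted to the following estimate.

\begin{thm}\label{thm-minor}
Let $K_0>0$, and let $n$ be large in terms of $k$ and $K_0$. For every $\epsilon>0$,
\[S(\theta)\ll T^d\lambda(\theta)^{-K_0}\quad\text{whenever }\lambda(\theta)\ge T^\epsilon.\]
\end{thm}

\begin{remark}
Some lower bound on $n$ is necessary. For $n=2$ and $k=1$, one is counting the divisors of a single value of $\chi$. Our $n_0(k)$ does not depend on $\chi$, and we have not computed it. The condition on the support of $w$ is used in the proof. For the full ball $\|A\|\le T$ we obtain the lower bound $\gg T^{d-k^2}$, but no asymptotic formula.
\end{remark}

We now describe the earlier work. Over fields, the existence of matrices with given characteristic polynomial and given entries is a classical subject \cite{FL,Oli,DdS}, and Ram \cite{Ram} studies their enumeration over finite fields. Over $\Z$, the counting results we are aware of concern $X$ itself. A power saving is proved in \cite{DRS} for $n=2$ and by Sarkar \cite{Sar} for $n=3$. Upper bounds are the subject of \cite{BGS,Hab}, and repeated roots are treated in \cite{LSZ}. A small power saving locates the entries only in intervals of length $T^{1-c}$, whereas Theorem \ref{thm-main} fixes them exactly.

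The proof of Theorem \ref{thm-minor} has four steps.
\begin{enumerate}
\item We write $T^{-d}S(\theta)$ as an integral over a translated torus orbit. The ambient space is a bundle over the space of lattices, whose fiber records $\theta A$ modulo $1$. If the estimate fails, there is a bad subset of the orbit of measure $R^{-K}$, where $R$ is a power of $\lambda(\theta)$.
\item We follow this subset while the translation grows. It fills the base at small scales, and it keeps its dimension in the fiber (Proposition \ref{prop-growth}). The total loss is $O(n^{3/2}K)$, against dimensions of order $n^2$.
\item The Diophantine property of $\theta$ gives the fiber a positive proportion of the full dimension. We raise this proportion to $1-o(1)$ (Proposition \ref{prop-full}).
\item A moment of order about $n/k$ shows that the bad subset misses a fixed proportion of the dimension of the fiber. This is a contradiction.
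\end{enumerate}

Dimension growth through projection theorems is the method of Lindenstrauss--Mohammadi--Wang \cite{LMW} and B\'enard--He \cite{BH1,BH2}. The use of submodularity and of Brascamp--Lieb type inequalities \cite{BCCT} in Step (2) follows the ideas of \cite{BH2}, and the averaging over scales is as in \cite{HS}. In that method one discards sets of measure $R^{-K}$ with $K$ very small. Here $K$ must be arbitrarily large, so the bad subset may be frozen in several directions of the torus. Lemmas \ref{lem-weight} and \ref{lem-generic} control the resulting loss. Step (3) combines Kaufman's argument \cite{Kau} with a pigeonhole argument modeled on Tao's entropy decrement \cite{Tao}. Step (4) is in the spirit of \cite{BFLM}.

\section{A counting formula}

In this section, we unfold $S(\theta)$. Throughout the paper $n>4k$.

Put $G=\{g\in\mathrm{GL}_n(\R):\det g=\pm1\}$, $\fg=\mathfrak{sl}_n$ and $\Gamma=\SL_n(\Z)$. The entry $(i,j)$ of a matrix is said to have \emph{weight} $j-i$. Conjugation by
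\[a(H)=\mathrm{diag}(H^{(n-1)/2},H^{(n-3)/2},\dots,H^{-(n-1)/2})\]
multiplies the entries of weight $m$ by $H^m$. Let $J=\sum_iE_{i,i+1}$, and let $C$ be the companion matrix of $\chi$ which differs from $J$ only in the last row. Then
\[C_H:=H^{-1}a(H)Ca(H)^{-1}=J+O(1/H)\qquad(H\ge1).\]
For $v\in\R^{n-1}$, put
\[u(v)=\exp\Big(\sum_jv_jJ^j\Big),\qquad z_H(v)=\exp\Big(\sum_jv_j\big(C_H^j-\tfrac1n\tr\,C_H^j\big)\Big).\]
The $u(v)$ form a group $U$ with Lie algebra $\fu$. We have $a(H)z_1(\rho)=z_H((H^j\rho_j)_j)a(H)$, and $z_H(v)=u(v)+O(1/H)$ for bounded $v$.

The centralizer $Z_H$ of $C_H$ in $G$ is the hypersurface $|\det\sum_{j=0}^{n-1}v_jC_H^j|=1$. We give it the Haar measure $dv/d(\det)$. Conjugation by $a(H)$ maps $Z=Z_1$ onto $Z_H$ and multiplies measures by $H^d$. Write $A_0=g_0^{-1}Cg_0$ with $g_0\in G$. By Dirichlet's unit theorem, $\Lambda=Z\cap g_0\Gamma g_0^{-1}$ is cocompact in $Z$.

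\begin{lem}\label{lem-phi}
For large $T$ there is $\phi_T\in C_c^\infty(G)$ with $\int_{Z_T}\phi_T(zg)\,dz=w(g^{-1}C_Tg)$. It is supported in a fixed compact set, vanishes where $w(g^{-1}C_Tg)$ does, and is nonnegative if $w$ is. It depends smoothly on $1/T$, up to $1/T=0$.
\end{lem}
\begin{proof}
A nilpotent $x\in\Omega_k$ is regular, since $x^{n-k}$ has rank at least $k$. So every $x\in\mathrm{supp}\,w$ conjugate to $C_T$ is close to a compact set of regular nilpotent matrices. Let $g$ have the rows $e,ex,\dots,ex^{n-1}$, for a suitable cyclic row vector $e$. Then $x=g^{-1}C_Tg$, with $g$ in a fixed compact subset of $G$. Take a nonnegative $\psi\in C_c^\infty(G)$ which is positive on this subset, and put $\phi_T(g)=w(g^{-1}C_Tg)\psi(g)/\int_{Z_T}\psi(zg)\,dz$.
\end{proof}

Write $\theta\cdot A^\flat=\sum_a\theta_a\tr(M_aA)$, where $(M_a)$ is a basis of the integral matrices supported on the upper left block. Let $\Gamma$ act on $G\times M_n(\R/\Z)^{k^2}$ by $(g,y)\gamma=(g\gamma,\gamma^{-1}y\gamma)$. The function
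\[F(g,y)=\sum_{\gamma\in\Gamma}\phi_T(g\gamma)\,e\Big(\sum_a\tr(M_a\gamma^{-1}y_a\gamma)\Big)\]
is $\Gamma$-invariant, and the sum has boundedly many nonzero terms. With $\theta A_0=(\theta_aA_0)_a$, unfolding gives
\begin{equation}\label{eq-unfold}
S(\theta)=T^d\int_{Z/\Lambda}F(a(T)zg_0,\theta A_0)\,dz.
\end{equation}
The space $Z/\Lambda$ has finitely many components. After changing $g_0$ by an element of $Z$, each of them is parametrized by $z_1(\rho)$, with $\rho$ in a bounded subset of $\R^{n-1}$.

\begin{lem}\label{lem-cusp}
Uniformly in $H>0$, the set of $z\in Z/\Lambda$ for which $a(H)zg_0\Z^n$ or its dual has a nonzero vector of length at most $\eps$ has measure $\ll\eps^n$.
\end{lem}
\begin{proof}
Identify $\R^n$ with $\R[x]/(\chi)$ so that $g_0\Z^n$ is a fractional ideal. Then $Z$ is the group of elements of norm $\pm1$. For a vector $\xi$ of absolute norm $\nu$, let $m(\nu)$ be the measure of $\{z\in Z:|a(H)z\xi|\le\eps\}$. This function is nonincreasing, and $\int_0^\infty m(\nu)\,d\nu$ is a constant multiple of $\eps^n$. The ideal has $O(\nu)$ nonzero $\Lambda$-orbits of absolute norm at most $\nu$. We conclude by unfolding and partial summation. The same argument applies to the dual.
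\end{proof}

\section{Coarse dimensions}

We argue by contradiction along sequences on which a parameter $R$ tends to infinity and $n$ is fixed. In this section, we recall Hrushovski's coarse dimension \cite{Hru}, which keeps track of the exponents of $R$. Its properties are proved in \cite[Section 2.1]{BB}.

Pass to an ultrapower of $(\R,+,\cdot,<,\Z)$. Use a countable language which contains the data of the problem and in which cardinalities of finite sets are definable. For a tuple $a$ and a countable set of parameters $\Pi$, let $\delta(a\mid\Pi)$ be the infimum of the standard part of $\log_R\#Y$, over the $\Pi$-definable sets $Y\ni a$. The following two facts are all we need.
\begin{itemize}
\item $\delta(a,b\mid\Pi)=\delta(b\mid\Pi)+\delta(a\mid b,\Pi)$, and $\delta(a\mid b,\Pi)\le\delta(a\mid\Pi)$.
\item A definable set, or a countable intersection of such sets, contains an element of the same dimension as the set, over any given countable set of parameters.
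\end{itemize}
In particular, $a$ has \emph{independent copies} over $\Pi$. These are tuples $a'$ of the same type as $a$ over $\Pi$, with $\delta(a'\mid a,\Pi)=\delta(a\mid\Pi)$. We say that $b$ \emph{determines} $a$ if $\delta(a\mid b)=0$.

We use the following conventions.
\begin{itemize}
\item For standard $t$, the symbol $R^t$ denotes a nearest power of $2$. It has dimension zero, so it may be used freely as a parameter.
\item For a point $z$ and a symmetric convex body $E$, the symbol $z\bmod E$ denotes a nearest point of a maximal $E$-separated net. We write $\CB$ for the unit ball and $z[\sigma]$ for $z\bmod R^{-\sigma}\CB$. Factors $R^{o(1)}$ in $E$ do not affect dimensions.
\item Real points are taken from nets of mesh $R^{-Q}$, with $Q$ as large as needed. We write $\codim(z\mid\Pi)$ for the dimension of the net minus $\delta(z\mid\Pi)$. It is at least $\nu$ if $z$ lies in a $\Pi$-definable set whose $R^{-Q}$-neighborhood has measure $\ll R^{-\nu}$.
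\item In exponents and in estimates for dimensions, the constant in $O(\cdot)$ depends only on $k$, unless a subscript says otherwise. Multiplicative constants may depend on $n,\chi,w$, since they do not affect dimensions.
\end{itemize}

The next lemma is a form of the Harder--Narasimhan filtration. It reduces inequalities for dimensions of projections to inequalities for subspaces.

\begin{lem}\label{lem-HN}
Let $f$ be a function on the subspaces of a finite-dimensional vector space $V$. Assume that $f(V)=0$, that $f(W+W')+f(W\cap W')\le f(W)+f(W')$, and that $0\le f(W)-f(W')\le\dim W'/W$ for $W\subset W'$. Then there are subspaces $W_\alpha$, $0\le\alpha\le1$, such that for every subspace $Y$,
\[f(Y)\ge\int_0^1\dim\big((W_\alpha+Y)/Y\big)\,d\alpha,\]
with equality for $Y=0$.
\end{lem}
\begin{proof}
Put $m_Y(\alpha)=\inf_{W\supset Y}(f(W)+\alpha\dim W/Y)$. This function is piecewise affine, with $m_Y(0)=0$ and $m_Y(1)=f(Y)$. Away from the break points, all $W$ close enough to the infimum have the same dimension. By submodularity, the sum and the intersection of two such subspaces are also close to the infimum. So the infimum is attained at a unique $W_\alpha^Y$, and $m_Y'(\alpha)=\dim W_\alpha^Y/Y$. Put $W_\alpha=W_\alpha^0$. Submodularity shows that $W_\alpha\cap W_\alpha^Y$ also attains $m_0(\alpha)$. Hence $W_\alpha\subset W_\alpha^Y$, and we integrate.
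\end{proof}

\section{Weights of generic translates}

In this section, we measure the loss caused by removing some coordinates of $U$.

Let $V$ be $\fg/\fu$ or $M_n^r$, over a field of characteristic zero, with $U$ acting by conjugation. Let $V_m$ be the part of weight $m$, and $V_{\le j}=\bigoplus_{m\le j}V_m$. Define the weight of a subspace $W$ by
\begin{equation}\label{eq-wt}
\sum_{j=-n}^{n-1}\dim\big((W+V_{\le j})/V_{\le j}\big)=n\dim W+\wt(W).
\end{equation}
If $W$ is graded, then $\wt(W)=\sum_mm\dim W_m$.

\begin{lem}\label{lem-weight}
Let $I\subset\{1,\dots,n-1\}$ and $\omega=\sum_{j\in I}j$. Let $u=u(v)$, where the $v_j$ with $j\notin I$ are algebraically independent over a field of definition of $W$ containing the $v_j$ with $j\in I$. Then
\[\wt(uW)\ge-rn\omega\quad(V=M_n^r),\qquad \wt(uW)\ge-\tfrac12\dim W-25n^{3/2}\omega\quad(V=\fg/\fu).\]
\end{lem}
\begin{proof}
Translating $W$, we may assume that $v_j=0$ for $j\in I$. Consider the generic value of $\wt(uW)$ in the first case, and of $\wt(uW)+\frac12\dim W$ in the second. By \eqref{eq-wt}, it is a submodular function of $W$, so it has a unique largest minimizer. This function is invariant under the $a(H)$ and under the $u(v')$ with $v'_j=0$ for $j\in I$. We may therefore assume that $W$ is graded and stable under $P^j-Q^j$ for all $j\notin I$. Here $P$ and $Q$ denote left and right multiplication by $J$.

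On $M_n$, the map $(P^m-Q^m)^2$ from weight $-m$ to weight $m$ is $(y_i)\mapsto(y_{i+m}-2y_i+y_{i-m})$, with missing coordinates equal to zero. This matrix is negative definite. So in the first case $\dim W_{-m}\le\dim W_m$ for $m\notin I$, which gives the bound.

Let $V=\fg/\fu$. Applying the first case to the preimage of $W$ in $\fg$, we get $\wt(W)\ge-n\omega-d$. This suffices if $\omega\ge\sqrt n$. In general,
\[\wt(W)+\tfrac12\dim W=\sum_{m\ge0}(m+\tfrac12)(\dim W_m-\dim W_{-m-1}).\]
If $\omega=0$, every term is nonnegative, since $(P-Q)^{2m+2}$ is injective on $\fg_{-m-1}$ by $\mathfrak{sl}_2$-theory. If $1\le\omega<\sqrt n$, it is enough to show that the terms with $m\ge3\omega+4$ are nonnegative.

Put $s_a=P^{2m+1-a}Q^a-P^aQ^{2m+1-a}$. Work in the polynomial ring, modulo the subalgebra generated by the $P^j-Q^j$ with $j>\omega$. If $a,b,c>\omega$ and $a+b+c=2m+1$, then
\[s_a+s_b+s_c=s_0-(P^a-Q^a)(P^b-Q^b)(P^c-Q^c)\equiv0.\]
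Take $a=m$ and $a=m+1$, and use $s_{m+1}=-s_m$. We get $s_{c+1}-s_c\equiv-2s_m$ and $s_c+s_{m-c}\equiv s_m$ for $\omega<c<m-\omega$. Hence $s_c\equiv(m+\frac12-2c)s_m$ for $\omega<c\le m-\omega$. A triple $a,b,c$ in this range now gives $s_m\equiv0$. So $W$ is stable under $s_m=P^mQ^m(P-Q)$. Finally, $s_m:V_{-m-1}\to V_m$ is injective, because $(P-Q)s_m$ is the map $(y_i)\mapsto(y_{i+1}-2y_i+y_{i-1})$.
\end{proof}

\section{The growth of dimension}\label{sec-growth}

In this section and the next, we fix $K>0$ and a bounded point $\rho\in\R^{n-1}$ with $\codim(\rho)\le K$. We also fix $\theta\in(\R/\Z)^r$, with $0\le r\le k^2$, which belongs to the data. Put $h=K/n$, so that $n^2h=nK$.

Let $\bx_t$ be the class of $(a(R^t)z_1(\rho)g_0,\theta A_0)$ modulo $\Gamma$. By Lemma \ref{lem-cusp} and reduction theory, it has a representative $(g_t,y_t)$ with $|g_t^{\pm1}|\le R^{h+o(1)}$. Then
\[y_t=\theta A_t,\qquad A_t=R^tg_t^{-1}C_{R^t}g_t\in\CC.\]
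For $s=(s_1,\dots,s_r)$ with $s_a\ge0$, write $y_t[s]=(y_{t,a}[s_a])_a$. Adding a number to $s$ means adding it to each $s_a$.

\begin{prop}\label{prop-growth}
If $t,\sigma\ge0$ and $t'\ge t+2\sigma$, then
\[\delta(g_{t'}[\sigma],y_{t'}[s])\ge(n^2-1)\sigma+\delta(y_t[s])-O(n^{3/2}K).\]
\end{prop}

The error does not depend on $t$ or $t'$. We need two lemmas.

Define the \emph{cell} of size $(\sigma,s)$ around $(g,y)$ as the set of classes of
\begin{equation}\label{eq-chart}
(u\exp(\xi)g,\ y+g^{-1}\zeta g),\qquad u\in U,\quad|u|\ll1,\quad|\xi|\ll R^{-\sigma},\quad|\zeta_a|\ll R^{-s_a}.
\end{equation}
Here $\xi$ lies in a fixed complement of $\fu$, which we identify with $\fg/\fu$. Up to the constants, lying in the same cell is an equivalence relation. So we can define $D(t,\sigma,s)$ as the dimension of the cell of $\bx_t$, by means of a maximal net. The function $D$ is Lipschitz, with a constant depending on $n$.

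\begin{lem}\label{lem-chart}
On the cell of size $(8h,3h)$ around $\bx_t$, the parametrization \eqref{eq-chart} is injective.
\end{lem}
\begin{proof}
Suppose that $\gamma\in\Gamma$ and that $N=g_t\gamma g_t^{-1}-1$ equals $p(J)+O(R^{-8h})$, where $p$ is a bounded polynomial without constant term. We claim that $N=0$. The characteristic polynomial of $N$ is integral and close to $x^n$, so $N$ is nilpotent. If $N\ne0$, we replace it by its last nonzero power and assume $N^2=0$.

Put $\tau=5h/n$ and $q(x)=p(R^{-\tau}x)$. The conjugate of $N$ by $a(R^{-\tau})$ equals $q(J)+O(R^{-3h})$. It is also the conjugate of a nonzero integral matrix by $g_{t-\tau}$. Hence $|q|\ge R^{-2h-o(1)}$, and so $|q^2|\ge R^{-4h-o(1)}$. But the coefficients of $q^2$ are $O(R^{-5h})$ in degrees at least $n$. They are $O(R^{-8h})$ in lower degrees, since $N^2=0$. This proves the claim.

Thus the class determines $u$ and $\xi$. It also determines $\zeta$, since $g_t^{-1}\zeta g_t$ is infinitesimal.
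\end{proof}

Write $R^{jt}\rho_j=b_{t,j}+v_{t,j}$, with $b_{t,j}\in\Z$ and $0\le v_{t,j}<1$. The function $\delta(b_t)$ is nondecreasing and $d$-Lipschitz. Also $\delta(b_0)=0$ and $\delta(b_t)\ge dt-K$. So $\omega(t)=d-\frac{\partial}{\partial t}\delta(b_t)$ is nonnegative and has integral at most $K$.

Call $j$ \emph{frozen} at time $t$ if $\delta(v_{t,j}[\eta]\mid b_t)=0$ for some $\eta>0$. The set $I(t)$ of frozen indices satisfies $\sum_{j\in I(t)}j\le\omega(t)$ for almost all $t$. Let $\mathcal O$ be the valuation ring of numbers of size at most $R^{o(1)}$. Its maximal ideal consists of the numbers of size at most $R^{-\eta}$ for some standard $\eta>0$. Residues are taken in $\mathcal O$.

\begin{lem}\label{lem-generic}
The following holds for all $t$ outside a countable set. Let $\Pi\subset\mathcal O$ be finite, with $\delta(\rho\mid b_t,\Pi)=\delta(\rho\mid b_t)$. Then the residues of the $v_{t,j}$, $j\notin I(t)$, are algebraically independent over the residues of $\Pi$ and of the frozen coordinates.
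\end{lem}
\begin{proof}
Suppose that there is a relation, and take one of least degree. Lift it to a polynomial $p$ over $\mathcal O$ with the same monomials. We may take the coefficients to be determined by $b_t$ and $\Pi$, because truncating the frozen coordinates does not change their residues. Then $|p(v_t)|\le R^{-\eta}$ for some $\eta>0$.

Let $j$ be the least index occurring in $p$. By minimality of the degree, $\partial_jp(v_t)$ is a unit. For $\tau>0$, the tuple $b_{t+\tau}$ gives each $v_{t,i}$ up to $R^{-i\tau}$. If $\tau$ is small, Taylor's formula then gives $v_{t,j}$ up to $R^{-(j+1)\tau}$. By the hypothesis on $\Pi$, it follows that $j\in I(t+\tau)$ for all small $\tau>0$, although $j\notin I(t)$. This happens for only countably many $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
The main point is that, almost everywhere in the region $t>\sigma>8h$, $s_a>3h$,
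\begin{equation}\label{eq-pde}
\partial_tD+\tfrac12\partial_\sigma D\ge d-O(n^{3/2}\omega(t)).
\end{equation}

\emph{Step 1: independent copies.} Fix a time $t$ for which Lemma \ref{lem-generic} holds and $\omega(t)$ exists. Take independent copies $\rho^{(1)},\dots,\rho^{(N)}$ of $\rho$ over $b_t$. The points $\bx_t^{(i)}$ differ by bounded elements of $Z_{R^t}$, so they lie in one cell of size $(8h,3h)$. Let $p$ be its center. Up to errors $O(R^{-t})$ in the first two coordinates, their coordinates in this cell are
\[(u_i,\xi,\zeta),\qquad u_i=u(v_t^{(i)})u_*,\]
where $p,u_*,\xi,\zeta$ are determined by $b_t$.

The residues of the entries of $u_*$ and of the $v_t^{(i)}$ generate a field $\mathbb F$. Since $\mathcal O$ is henselian of residue characteristic zero, $\mathbb F$ lifts to a subfield of $\mathcal O$. We replace the $u_i$ by their lifts. This changes them by $R^{-\eta}$ for a fixed $\eta>0$, which is harmless because we shall let a time step $\tau$ tend to zero. Let $\mathbf e$ be a finite tuple of generators of $\mathbb F$, taken modulo $R^{-2n\tau}$. It determines each element of $\mathbb F$ to this precision, and $\delta(\mathbf e)=O_{n,N}(\tau)$. Hence
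\begin{equation}\label{eq-free}
D_{\mathbf e}(\sigma,s):=\delta(p,\xi[\sigma],\zeta[s]\mid\mathbf e)=D(t,\sigma,s)+O_{n,N}(\tau).
\end{equation}

For a subspace $Y\subset V=\fg/\fu$ defined over $\mathbb F$, put
\[f_{\sigma,s}(Y)=\tau^{-1}\delta\big(R^\sigma\xi\bmod(Y\cap\CB+R^{-\tau}\CB)\ \big|\ p,\xi[\sigma],\zeta[s],\mathbf e\big).\]
Define $f'_{\sigma,s}$ on the subspaces of $V'=M_n^r$ in the same way, with $(R^{s_a}\zeta_a)_a$ in place of $R^\sigma\xi$. Nonzero elements of $\mathbb F$ are units of $\mathcal O$. So the classes modulo $Y$ and $Y'$ determine the class modulo $Y\cap Y'$, and both functions satisfy the hypotheses of Lemma \ref{lem-HN}.

By Lemma \ref{lem-generic}, the unfrozen coordinates of all the $v_t^{(i)}$ are algebraically independent over the frozen ones and $u_*$. A subspace $W$ is defined over a field of transcendence degree $O_n(1)$. So Lemma \ref{lem-weight} applies to $u_iW$ for all but $O_n(1)$ indices $i$. With Lemma \ref{lem-HN} and \eqref{eq-wt}, this gives
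\begin{equation}\label{eq-BL}
\begin{aligned}
\frac1N\sum_i\sum_{j=-n}^{n-1}f_{\sigma,s}(u_i^{-1}V_{\le j})&\ge(n-\tfrac12)f_{\sigma,s}(0)-O(n^{3/2}\omega(t))-O_n(1/N),\\
\frac1N\sum_i\sum_{j=-n}^{n-1}f'_{\sigma,s}(u_i^{-1}V'_{\le j})&\ge nf'_{\sigma,s}(0)-O(n\omega(t))-O_n(1/N).
\end{aligned}
\end{equation}

\emph{Step 2: one time step.} We have $\bx^{(i)}_{t+\tau}=a(R^\tau)\bx^{(i)}_t$. So the cell of size $(\sigma,s)$ of this point determines:
\begin{itemize}
\item the center $p$;
\item the element $u_i$, up to $u(v)$ with $|v_j|\le R^{-j\tau}$;
\item the vectors $R^\sigma\xi$ and $R^{s_a}\zeta_a$, modulo $\Ad(u_i^{-1}a(R^{-\tau}))\CB$.
\end{itemize}
Here the commutator terms are $O(R^{-\sigma-8h+2n\tau})$, which is negligible for small $\tau$. The second item has dimension $\delta(b_{t+\tau})-\delta(b_t)$ over $b_t$. The third determines $\xi[\sigma-n\tau]$ and $\zeta[s-n\tau]$. Together with $\xi[\sigma+j\tau]$, it also determines the digits of $\xi$ between the scales $\sigma+j\tau$ and $\sigma+(j+1)\tau$, modulo $u_i^{-1}V_{\le j}$. The same holds for $\zeta$. We apply the chain rule and add parameters. For every $i$, we obtain
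\begin{multline*}
D(t+\tau,\sigma,s)\ge D(t,\sigma-n\tau,s-n\tau)+\delta(b_{t+\tau})-\delta(b_t)\\
+\tau\sum_{j=-n}^{n-1}\Big(f_{\sigma+j\tau,\,s-n\tau}(u_i^{-1}V_{\le j})+f'_{\sigma+n\tau,\,s+j\tau}(u_i^{-1}V'_{\le j})\Big).
\end{multline*}

Average over $i$, and integrate against a smooth probability density $\psi(\sigma,s)$ with compact support in the region. Removing the shifts in the subscripts of $f$ and $f'$ costs $o(\tau)$, so \eqref{eq-BL} applies. Moreover, $f_{\sigma,s}(0)$ and $f'_{\sigma,s}(0)$ are difference quotients of $D_{\mathbf e}$. We move the differences onto $\psi$ and use \eqref{eq-free}. As $\tau\to0$, their integrals tend to $\int\psi\,\partial_\sigma D$ and $\int\psi\sum_a\partial_{s_a}D$. The terms with the factor $n$ cancel against the shift in $D(t,\sigma-n\tau,s-n\tau)$. Divide by $\tau$, let $\tau\to0$, and then let $N\to\infty$. This proves \eqref{eq-pde}.

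\emph{Step 3: integration.} Changing $\sigma$ or $s$ by $O(h)$ changes dimensions by $O(nK)$. Also $\delta(y_t[s])\le\delta(A_t)=O(nK)$ if $t\le10h$. So we may assume $t\ge10h$, $s_a\ge4h$ and $0\le\sigma-9h\le(t'-t)/2$. We have $\partial_\sigma D\le\dim\fg/\fu=2d$. Integrate \eqref{eq-pde} along the segment from $(t,9h)$ to $(t',\sigma)$; this is allowed for almost all parallel segments, and then for all by continuity. We get
\[D(t',\sigma,s)\ge D(t,9h,s)+2d\sigma-O(n^{3/2}K).\]
There are $R^{O(n^2h)}$ elements of $\Gamma$ of norm $R^{O(h)}$, so $D(t,9h,s)\ge\delta(y_t[s])-O(nK)$. On the other side, $(g_{t'}[\sigma],y_{t'}[s])$ determines the cell of $\bx_{t'}$, up to dimension $O(nK)$. This cell is determined by $b_{t'}$. By Lemma \ref{lem-chart}, the same data and $b_{t'}$ determine $v_{t'}[\sigma]$, up to dimension $O(nK)$. Finally $\delta(v_{t'}[\sigma]\mid b_{t'})\ge(n-1)\sigma-K$, and $2d+n-1=n^2-1$.
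\end{proof}

\section{The dimension in the fiber}

In this section, we show that $y_t$ has nearly full dimension if $\theta$ satisfies no small relation. Let $T=R^{L+o(1)}$ with $2\le L<\infty$. For $0<\iota\le1/2$, call $\theta$ \emph{$\iota$-independent} if
\[\|m\cdot\theta\|\ge R/T\quad\text{for all }m\in\Z^r\text{ with }0<|m|\le R^\iota.\]

We first state a result on linear projections. Let $0<\ell\le1$, and let $y\in M_n(\R)^r$ be given to precision $R^{-\ell}$. Put $f(u)=\delta(y[u])$ for $|u|\le\ell$. For an ellipsoid $E\subset\R^r$, let $M_n(E)$ be the set of tuples $z$ with $(z_{1,ij},\dots,z_{r,ij})\in E$ for all $i,j$.

Call a layer $[u,u+\eta]$ \emph{$\eps$-flat} if there is an ellipsoid $E$ with $R^{-\eta}\CB\subset E\subset\CB$, of volume $R^{\nu-r\eta}$, such that
\[\delta\big(R^uy\bmod M_n(E)\ \big|\ y[u],E\big)\le\eps n^2\eta,\qquad|f(u+\eta)-f(u)-n^2\nu|\le\eps n^2\eta.\]
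We take $E$ from a fixed family of $R^{O(\eta)}$ ellipsoids, which represents all of them up to bounded factors. For $\kappa\in\mathrm O(n)$, let $y[u,\eta]$ denote $y$ modulo the box
\[\big\{z:\ |(\kappa z_a\kappa^{-1})_{ij}|\le R^{-u-(j-i)\eta/n}\text{ for all }a,i,j\big\}.\]

\begin{prop}\label{prop-flat}
For every $\eps>0$ there is $M=M(\eps,k)\ge1/\eps$ such that the following holds for large $n$. Let $\Delta\le M^{-2}n^2\ell$. Assume that $\codim(\kappa\mid y)\le\Delta$, and that
\[\delta(y[u,\eta]\mid\kappa)\le f(u)+\Delta\quad\text{whenever }\eta\ge0\text{ and }|u|+\eta\le\ell.\]
Divide $[-\ell,\ell]$ into $M$ equal layers. Then all but $\eps M$ of them are $\eps$-flat, and
\begin{equation}\label{eq-concave}
\int_{-\ell}^\ell f(u)\frac{\ell-|u|}{\ell^2}\,du\le f(0)+O(\eps n^2\ell).
\end{equation}
\end{prop}

The proof is given in the appendix. In the next statement, $o(n^2)$ refers to $n\to\infty$. It is uniform in everything except $\mu,\iota,K,k$.

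\begin{prop}\label{prop-full}
Let $\mu<1$. For every $\iota$ there is $s_*>0$, independent of $K$, with the following property. If $\theta$ is $\iota$-independent, $t\ge L-1+\iota$ and $0\le s_a\le s_*$, then
\[\delta(y_t[s])\ge\mu n^2\sum_as_a-o(n^2).\]
\end{prop}
\begin{proof}
By Proposition \ref{prop-growth}, $\delta(y_t[s])$ is nondecreasing in $t$, up to $o(n^2)$.

\emph{Step 1: the case $\mu=1/(4k^2)$.} The rows of $g_t$ are obtained from its first row by applying the powers of $R^{-t}A_t$. So Proposition \ref{prop-growth} gives
\begin{equation}\label{eq-top}
\delta((R^{-t}A_t)[\sigma])\ge n^2\sigma-o(n^2)\qquad(\sigma\le\min(1,t/2)).
\end{equation}
Take $s_*=\iota$, and let $s_1=2x$ be the largest $s_a$. Suppose first that $\|q\theta_1\|>R^{-2x}$ for all $1\le q\le R^x$. Then $y_x[s]$ determines $A_x$ up to dimension $O(nK)$, and \eqref{eq-top} gives $\delta(y_x[s])\ge n^2x/2-o(n^2)$. Otherwise some $q\le R^x$ has $\|q\theta_1\|=R^{-t_0+o(1)}$ with $2x\le t_0\le L-1$. Multiplying by $q$, we see that $y_{t_0}[s]$ determines $(R^{-t_0}A_{t_0})[x]$ up to dimension $O(nK)$. So $\delta(y_{t_0}[s])\ge n^2x-o(n^2)$. In both cases we conclude by monotonicity.

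\emph{Step 2: the choice of a scale.} Assume the proposition for some $\mu\in[1/(4k^2),\mu_1]$, where $\mu_1<1$. It suffices to prove it for $\mu+c'$, with $c'>0$ depending only on $\mu_1$ and $k$.

Choose $\eps_0$ small in terms of $\mu_1$ and $k$. Then choose $c_1$ small in terms of $\eps_0$ and $M(\eps_0,k)$, and put $\eps_1=c_1/(2k^2)$. Let $\bar s=\max s_a$. We may assume that $\bar s$ is bounded below independently of $n$, since otherwise the claim is trivial. There is $\ell\in[\eps_1^r\bar s,\bar s]$ such that each $s_a$ is either at least $\ell$ or at most $\eps_1\ell$. Discard the coordinates of the second kind, and let $r$ now count the others. For $|u|\le\ell$, put
\[f_t(u)=\delta(y_t[s+u]),\qquad f^0(u)=\mu n^2\sum_a(s_a+u).\]
We use the hypothesis with $\iota/2$, and take $s_*$ small. Then $f_t\ge f^0-o(n^2)$ for $t\ge L-1+\iota/2$. The discarded $s_a$ add up to at most $c_1\ell/2$. So it is enough to derive a contradiction from
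\begin{equation}\label{eq-contra}
f_{L-1+\iota}(0)\le f^0(0)+c_1n^2\ell.
\end{equation}

\emph{Step 3: the choice of a time.} The interval $[L-1+\iota/2,L-1+\iota]$ contains $\lfloor\iota/(6\ell)\rfloor$ disjoint windows $[t-2\ell,t+\ell]$. The function $f_t(u)$ is almost monotone in $t$, is $rn^2$-Lipschitz in $u$, and is $O(n^2s_*)$. Apply the pigeonhole principle to its sum over a grid of values of $u$ with spacing $\eps_2\ell$. We find a window on which every $f_t(u)$ varies by at most
\[\Delta=O\big(\eps_2+s_*/(\iota\eps_2)\big)n^2\ell+o(n^2).\]
By choosing $\eps_2$ and then $s_*$, we make $\Delta/(n^2\ell)$ as small as we like.

Fix this $t$. Proposition \ref{prop-growth}, applied from $t-2\ell$ to $t$, gives
\[\delta(g_t[\ell]\mid y_t[s+\ell])\ge(n^2-1)\ell-\Delta-o(n^2).\]
Write $g_t=b\kappa_0$, with $b$ lower triangular and $\kappa_0\in\mathrm O(n)$. Let $\kappa$ be a point of full dimension over $\rho$ in the ball of radius $R^{-\ell}$ around $\kappa_0$. Then $\codim(\kappa\mid y_t[s+\ell])\le\Delta+o(n^2)$.

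Let $\eta\le\ell$, $\tau=\eta/n$ and $g_{t+\tau}=a(R^\tau)g_t\gamma$, so that $y_{t+\tau}=\gamma^{-1}y_t\gamma$. Conjugation by $a(R^\tau)$ does not expand $b^{\pm1}$, and it keeps $\kappa_0\kappa^{-1}$ bounded. So $a(R^\tau)\kappa\gamma$ and its inverse have norm $R^{O(h)}$. It follows that $\delta(\gamma\mid\kappa)=O(nK)$. For $y=(R^{s_a}y_{t,a})_a$, it also follows that
\[\delta(y[u,\eta]\mid\kappa)\le f_{t+\tau}(u)+O(nK)\le f_t(u)+\Delta+O(nK)\qquad(|u|+\eta\le\ell).\]
Thus Proposition \ref{prop-flat} applies, both with $\eps=c_1$ and with $\eps=\eps_0$.

\emph{Step 4: the contradiction.} The function $f_t-f^0$ is $O(n^2)$-Lipschitz and at least $-o(n^2)$. By \eqref{eq-concave} and \eqref{eq-contra}, it is $O(\sqrt{c_1}\,n^2\ell)$ on $[-\ell/2,\ell/2]$. This interval contains an $\eps_0$-flat layer $[u,u+\eta]$, with $\eta=2\ell/M(\eps_0,k)$. Let $E$ and $\nu$ be its data. By the choice of $c_1$, we have $|f_t-f^0|\le\eps_0n^2\eta$ on this layer. Hence
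\[\nu\le\mu r\eta+3\eps_0\eta.\]

Put $E'=\mathrm{diag}(R^{-s_a-u})E$. Choose a reduced basis $m_1,\dots,m_r$ of $\Z^r$ for the norm $m\mapsto\sup_{z\in E'}|m\cdot z|$, and let $R^{-s'_a}$ be the norm of $m_a$. Then
\[0\le s'_a\le2s_*,\qquad|m_a|\le R^{2s_*},\qquad\sum_as'_a=\sum_a(s_a+u)+r\eta-\nu.\]
The tuple $(m_a\cdot\theta)_a$ is $\iota/2$-independent. Adding $E$ and the $m_a$ to the data increases $K$ by $O(1)$. So the hypothesis applies to this tuple and to $s'$. Since $y_t\bmod M_n(E')$ determines the $(m_a\cdot y_t)[s'_a]$, we obtain
\[f^0(u)+\mu n^2(r\eta-\nu)-o(n^2)\le f_t(u)+\eps_0n^2\eta.\]
Thus $\mu(r\eta-\nu)\le3\eps_0\eta$. The two bounds for $\nu$ give $1-\mu\le3\eps_0(1+1/\mu)$, which is false for small $\eps_0$.
\end{proof}

\section{The minor arcs}

In this section, we prove Theorem \ref{thm-minor}. Let $0<\sigma\le1/8$ and $\tau=\sigma/(2n)$. Put $t=L-\tau$, $a=a(T/R^t)$, $z(v)=z_{R^t}(v)$ and
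\[\overline F(g,y)=\int_{[0,1]^{n-1}}F(az(v)g,y)\,dv.\]
Since the measure in \eqref{eq-unfold} is $Z$-invariant,
\begin{equation}\label{eq-unfold2}
S(\theta)=T^d\int_{Z/\Lambda}\overline F(a(R^t)zg_0,\theta A_0)\,dz.
\end{equation}
Denote by $\R^k$ the span of the first $k$ basis vectors, and put $\eta=\sigma/20=n\tau/10$.

\begin{lem}\label{lem-subspace}
Let $n$ be large, and let $Y\subset\R^n$ be a subspace of dimension at most $n/2$. Consider the $v\in[0,1]^{n-1}$ for which $z(v)^{-1}a^{-1}g'\R^k$ meets $Y$ nontrivially for some $g'\in\mathrm{supp}\,\phi_T$. They form a set of measure $\ll R^{-\eta n/4}$. The same holds for the spaces of row vectors $\R^kg'^{-1}az(v)$.
\end{lem}
\begin{proof}
Identify $\R^n$ with $\R[x]/(x^n)$ so that $J$ is multiplication by $x$. For a unit vector $c\in\R^k$, the definition of $\Omega_k$ gives $|J^{n-k}g'c|\gg1$. So $a^{-1}g'c$ is proportional to a polynomial $p=\sum p_jx^j$ with $|p_j|\le R^{-j\tau+o(1)}$ and $|p|\ge R^{-k\tau}$. Up to an error $O(R^{-\eta})$, there are at most $R^{\eta(n/10+2)}$ such polynomials, and their degree is at most $n/10$.

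The matrix $z(v)^{-1}$ is within $O(R^{-t})$ of multiplication by a polynomial $1+q_1x+\cdots+q_{n-1}x^{n-1}$. The map $v\mapsto(q_j)$ preserves measure. Fix $p$, and vary only the $q_j$ with $j<9n/10$. Their product with $p$ is not truncated, and $|qp|\gg|q||p|$ for polynomials of bounded degree. So the probability of being within $O(R^{-\eta})$ of $Y$ is
\[\ll R^{-(\eta-k\tau)(2n/5-1)}.\]
Sum over $p$. The statement for rows follows by transposing and reversing the order of the coordinates.
\end{proof}

\begin{lem}\label{lem-moment}
Let $n$ be large in terms of $K,k,\sigma$. For fixed $g$ and $y_2,\dots,y_{k^2}$, the set of $y_1\in M_n(\R/\Z)$ with $|\overline F(g,y)|\gg R^{-K}$ has measure $\ll R^{-\sigma n^2/(400k)}$.
\end{lem}
\begin{proof}
Let $m=\lfloor n/2k\rfloor$. By orthogonality, $\int|\overline F|^{2m}dy_1$ is bounded by a constant times the supremum, over matrices $N$, of the measure of those $(v_1,\dots,v_m)$ for which
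\[N_1+\dots+N_m=N,\qquad N_i=\Ad(z(v_i)^{-1}a^{-1}g'_i)M_1,\]
holds with some $g'_i\in\mathrm{supp}\,\phi_T$. Each $N_i$ is nonzero, and its row and column spaces lie in the spaces of Lemma \ref{lem-subspace}.

Given a solution, remove indices one at a time, as long as there is an index whose row space meets the sum of the other remaining row spaces nontrivially. Suppose that at least $m/2$ indices are removed. Integrate over them in the reverse order. For each $v_i$ there are boundedly many $g'_i$, namely those in $az(v_i)g\Gamma$. So Lemma \ref{lem-subspace} bounds the measure of these solutions by $O(R^{-\eta nm/8})$.

Otherwise, the set $I$ of remaining indices has more than $m/2$ elements, and their row spaces are in direct sum. Then the column space of $N-\sum_{i\notin I}N_i$ is the sum of the column spaces of the $N_i$, $i\in I$. It has dimension at most $n/2$. Fix the $N_i$ with $i\notin I$ and apply Lemma \ref{lem-subspace} to each $i\in I$. We get the same bound.

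By Markov's inequality, the set in question has measure $\ll R^{2mK-\eta nm/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-minor}]
Apply Proposition \ref{prop-full} with $\iota=1/2$ and $\mu=1-1/(1000k^3)$, and put $\sigma=\min(s_*,1/8)$. Let $\eps$ be small in terms of $\sigma$ and $k$. Suppose that $|S(\theta)|\ge T^d\lambda^{-K_0}$ along a sequence with $T\to\infty$ and $\lambda=\lambda(\theta)\ge T^\epsilon$.

We first separate the relations satisfied by $\theta$. Put $R_i=\lambda^{\eps^{k^2+2-i}}$ for $0\le i\le k^2+1$. Let $V_i$ be the span of the $m\in\Z^{k^2}$ with $|m|\le R_i$ and $\|m\cdot\theta\|\le R_i/T$. For some $i$ we have $V_i=V_{i+1}$. Put $R=R_{i+1}^{1/2}$. Then $2\le L<\infty$, and $\lambda^{-K_0}\ge R^{-K}$ for some $K$ depending only on $K_0$ and $k$.

Choose a basis $(m_a)$ of $\Z^{k^2}$, of size $R^{O(\eps)}$, in which the vectors with $a>r$ span $V_i$. Use the coordinates $\theta_a=m_a\cdot\theta$, so that $|M_a|\le R^{O(\eps)}$. There is $q\le R^{O(\eps)}$ with $\|q\theta_a\|\le R^{O(\eps)}/T$ for all $a>r$. By the definition of $\lambda$, this forces $r\ge1$. Since $V_i=V_{i+1}$, the tuple $(\theta_1,\dots,\theta_r)$ is $1/2$-independent.

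By \eqref{eq-unfold2} and the boundedness of $\overline F$, there is $\rho$ with $\codim(\rho)\le K$ and $|\overline F(g_t,y_t)|\gg R^{-K}$. Apply Proposition \ref{prop-full} at time $L-1/2$, and then Proposition \ref{prop-growth}. This gives
\[\delta\big(y_{t,1}[\sigma],\dots,y_{t,r}[\sigma]\ \big|\ g_t[\sigma]\big)\ge\mu rn^2\sigma-o(n^2).\]
For $a>r$, the dimension of $y_{t,a}[\sigma]$ over $g_t[\sigma]$ is $O(\eps n^2)+O(nK)$. Indeed, $A_t$ has $q^{n^2}$ possible classes modulo $q$, and $g_t$ gives $R^{-t}A_t$. Therefore, for large $n$,
\begin{equation}\label{eq-lower}
\delta\big(y_{t,1}[\sigma]\ \big|\ g_t[\sigma],(y_{t,a}[\sigma])_{a\ne1}\big)\ge\Big(1-\frac1{500k}\Big)n^2\sigma.
\end{equation}

On the other hand, near $g_t$ each differentiation of $\overline F$ costs at most $R^{n\tau+O(\eps)+O(h)}\le R^{3\sigma/4}$. So on a ball of radius $R^{-\sigma}$, the function $\overline F$ is within $O(R^{-2K})$ of a polynomial of bounded degree. If $|\overline F|\gg R^{-K}$ at one point of such a ball, the same holds on a positive proportion of it. By Lemma \ref{lem-moment} and Fubini's theorem, the left side of \eqref{eq-lower} is at most $(1-1/(400k))n^2\sigma$. This is a contradiction. The lower bound required for $n$ did not depend on $L$, and so it does not depend on $\epsilon$.
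\end{proof}

\section{The major arcs}

In this section, we evaluate $S(\theta)$ near rational points. For $b\in\Z^{k^2}$ and $\beta\in\R^{k^2}$, let $\mathcal E(b/q)$ be the average of $e(b\cdot(\gamma^{-1}A_0\gamma)^\flat/q)$ over $\gamma\in\SL_n(\Z/q\Z)$, and put
\[I_T(\beta)=T^{-d}\int w(x/T)\,e(\beta\cdot x^\flat/T)\,d\mu_\CC(x).\]
By Lemma \ref{lem-phi}, $I_T(\beta)$ is a fixed positive multiple of
\begin{equation}\label{eq-I}
\int_{\SL_n(\R)Zg_0}\phi_T(g)\,e(\beta\cdot(g^{-1}C_Tg)^\flat)\,dg.
\end{equation}

\begin{prop}\label{prop-major}
There is $c_0=c_0(n)>0$ such that, for $q,|\beta|\le T^{c_0}$,
\[S(b/q+\beta/T)=T^d\big(\mathcal E(b/q)I_T(\beta)+O(T^{-c_0})\big).\]
\end{prop}
\begin{proof}
The integrand of \eqref{eq-unfold} is the value at $a(T)zg_0$ of the function
\[\Phi(g)=\sum_{\gamma\in\Gamma}\phi_T(g\gamma)\,e\big(\beta\cdot((g\gamma)^{-1}C_Tg\gamma)^\flat\big)\,e\big(b\cdot(\gamma^{-1}A_0\gamma)^\flat/q\big)\]
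on $G/\Gamma(q)$. Let $\Phi_0$ be obtained from $\Phi$ by subtracting its mean on each of the two components. The means contribute exactly $\mathcal E(b/q)I_T(\beta)$ to the integral. The derivatives of $\Phi_0$ of order $j$ are $\ll T^{jc_0}$.

We use the uniform decay of matrix coefficients for $n\ge3$ \cite{Oh}. In a unitary representation of $\SL_n(\R)$ without invariant vectors, it gives
\[|\langle(1+vE_{1n})\varphi,\varphi\rangle|\ll(1+|v|)^{-1/2}\mathcal S(\varphi)^2\]
for a fixed Sobolev norm $\mathcal S$. Let $\Psi(g)$ be the average of $\Phi_0((1+vE_{1n})g)$ over $0\le v\le T^{1/10}$. Then $\|\Psi\|_2^2\ll T^{-1/20+O_n(c_0)}$, and $\Psi$ has Lipschitz constant $\ll T^{1/5+c_0}$. For such $v$, the element $z_T(0,\dots,0,v)$ differs from $1+vE_{1n}$ by a factor $1+O(T^{-7/10})$. So we may replace $\Phi_0$ by $\Psi$ in the integral.

Suppose that the proposition fails, and take $R=T$. There is $\rho$ with $\codim(\rho)\le c_0$ and $|\Psi(a(T)z_1(\rho)g_0)|\gg T^{-c_0}$. The same bound holds on the ball of radius $T^{-1/3}$ around this point. The image in $G/\Gamma$ of the set where it holds has measure $\ll T^{-1/20+O_n(c_0)}$. Hence, in the notation of Section \ref{sec-growth},
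\[\delta(g_1[1/2])\le\frac{n^2-1}2-\frac1{20}+O_n(c_0).\]
For small $c_0$, this contradicts Proposition \ref{prop-growth} with $t=0$, $t'=1$ and $r=0$.
\end{proof}

\section{The proof of the main result}

Put $r=k^2$, and let $n$ be so large that Theorem \ref{thm-minor} holds with $K_0=r+2$. We begin with the local factors.

\begin{lem}\label{lem-local}
For all $N$ we have $I_T(\beta)\ll_N(1+|\beta|)^{-N}$, uniformly for large $T$. If $b/q$ is in lowest terms, then $\mathcal E(b/q)\ll q^{-r-2}$.
\end{lem}
\begin{proof}
Let $x\in\Omega_k$ be nilpotent. We claim that $\xi\mapsto[x,\xi]^\flat$ is surjective. Otherwise, a nonzero matrix $M$ supported on the block commutes with $x$. Then $M$ is a polynomial in $x$ of rank at most $k$, so its image is killed by $x^{n-k}$. But this image lies in $\R^k$, on which $x^{n-k}$ is injective. This proves the claim. Hence $g\mapsto(g^{-1}C_Tg)^\flat$ is a submersion on $\mathrm{supp}\,\phi_T$, uniformly for large $T$. The first bound follows from \eqref{eq-I}.

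For the second, take a weight $w\ge0$ with $I_T(0)\gg1$. Let $T=q^N$, with $N\ge2$ and $Nc_0\ge r+2$. Then $\lambda(b/q)=q$, and we compare Theorem \ref{thm-minor} with Proposition \ref{prop-major}.
\end{proof}

It follows that $\mathfrak S(B)=\sum_{\alpha\in(\Q/\Z)^r}\mathcal E(\alpha)e(-\alpha\cdot B)$ converges absolutely and uniformly. By the Chinese remainder theorem, it equals $\prod_p\sigma_p(B)$. Also $\sigma_\infty(B,T)=T^{d-r}j_T(B/T)$, where $j_T$ is the inverse Fourier transform of $I_T$. By Lemma \ref{lem-phi} and the submersion property, $j_T$ is smooth, has uniformly bounded support, and equals $j_\infty+O(1/T)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The sum to be computed is $\int S(\theta)e(-\theta\cdot B)\,d\theta$. Put $Q=T^{c_0/(2r+2)}$. The major arcs are the disjoint sets $\theta=b/q+\beta/T$ with $q,|\beta|\le Q$. Their total measure is $\ll Q^{2r+1}T^{-r}$. By Proposition \ref{prop-major} and Lemma \ref{lem-local}, they contribute
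\[\sigma_\infty(B,T)\mathfrak S(B)+O(T^{d-r}Q^{-1}).\]
Elsewhere $\lambda(\theta)\ge Q$. The set where $\lambda(\theta)\le\lambda$ has measure $\ll\lambda^{r+1}T^{-r}$. So Theorem \ref{thm-minor} and a dyadic decomposition bound the remaining integral by $O(T^{d-r}Q^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
Summing over the classes, we get the asymptotic formula with $C(\chi,B,w)=\sum_\CC j_\infty(0)\mathfrak S(B)$.

We next construct a nilpotent matrix in $\Omega_k$ with zero block. In $\R[x]/(x^n)$, put $e_i=x^i+x^{k+1+2i}$ for $0\le i<k$. The $3k$ vectors $e_i$, $xe_i$, $x^{n-k+i}$ are linearly independent. So there are linear forms $e_j^*$ with
\[e_j^*(e_i)=e_j^*(x^{n-k+i})=\delta_{ij},\qquad e_j^*(xe_i)=0.\]
Complete the $e_i$ by a basis of the common kernel of the $e_j^*$. In this basis, multiplication by $x$ has the required properties.

Now let $w\ge0$ be nonzero at such a matrix, written as $g^{-1}Jg$ with $g\in G$. Take the class with $g_0=\mathrm{diag}(\det g,1,\dots,1)$. Then $j_\infty(0)>0$ by \eqref{eq-I}. Modulo any prime $p$, the matrix $A_0$ has a cyclic vector $e$. In a basis starting with $e,A_0^2e,\dots,A_0^{2k-2}e$, its lower left $(n-k)\times k$ block $A_{21}$ has rank $k$. Conjugation by $\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ fixes $A_{21}$ and changes $A^\flat$ by $YA_{21}$. So, among the conjugates for which $A_{21}$ has rank $k$ modulo $p$, the block $A^\flat$ is uniformly distributed modulo every power of $p$. Hence $\sigma_p(B)$ has a positive lower bound independent of $B$. By uniform convergence, $\mathfrak S(B)\gg1$ for this class.
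\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-prime}]
Sum Theorem \ref{thm-main} over the $B$ of size $O(T)$ with prime entries. The errors add up to $O(T^{d-c})$. The function $\mathfrak S$ is a uniform limit of periodic functions. So the prime number theorem in arithmetic progressions evaluates the main term. It is positive by the argument just given.
\end{proof}

\appendix
\section{The proof of Proposition \ref{prop-flat}}

For $\kappa\in\mathrm O(n)$, let $\pi_j^\kappa(z)$ be the collection of entries of weight at least $j$ of the matrices $\kappa z_a\kappa^{-1}$. We first prove two estimates for these projections.

\begin{lem}\label{lem-pair}
Let $1\le j<n$. For independent Haar random $\kappa,\kappa'$, the determinant of $(\pi_j^\kappa,\pi_{1-j}^{\kappa'})$ on $M_n(\R)$ has absolute value at most $R^{-\nu}$ with probability $\ll R^{-\nu/4}$.
\end{lem}
\begin{proof}
Write $\kappa\kappa'^{-1}=b_1w_0b_2$. Here $w_0$ is the longest permutation, $b_2$ is lower unipotent, and $b_1$ is lower triangular with diagonal $(t_i)$. The determinant is $\pm\prod_{i'-i\ge j}t_i/t_{i'}=\pm\prod_i\Delta_i^{e_i}$, with $e_i\in\{0,1,2\}$. The $\Delta_i=t_1\cdots t_i$ are the leading minors of $\kappa\kappa'^{-1}w_0$, so $|\Delta_i|\le1$. It suffices to show that $\prod_i|\Delta_i|^{-1/2}$ is integrable.

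By the Gram--Schmidt process, we may check this for a Gaussian matrix $(x_{ij})$. Integrate over $x_{n1},\dots,x_{11}$, in this order. Each step replaces one minor $\Delta_i$ by the coefficient of $x_{i1}$ in it. These coefficients are the leading minors of a Gaussian matrix of size $n-1$, and we conclude by induction.
\end{proof}

\begin{lem}\label{lem-corner}
For every $\eps>0$ there is $\alpha>0$ such that the following holds for large $n$. Let $\eta>0$, $m\le2\alpha n$, $p=m(m+1)/2$ and $\pi=\pi^\kappa_{n-m}$. There is a set $\mathcal D$, covered by $O(R^{\eps n^2\eta})$ balls of radius $R^{-\eta}$, with this property. Each bounded $z\in M_n(\R)^r$ lies in $M_n(E)+\mathcal D$ for an ellipsoid $E$, which up to constants lies between $R^{-\eta}\CB$ and $\CB$, whose volume $R^{\nu(z)-r\eta}$ satisfies
\[\mathrm{Prob}_\kappa\big(|\pi z|\ll R^{-\eta}\big)\ll R^{-p\nu(z)+\eps p\eta}.\]
\end{lem}
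\begin{proof}
Let $\beta,\eps'$ be small in terms of $\eps$ and $k$, and let $\alpha$ be much smaller. Let $\mathcal D$ consist of the bounded tuples of matrices which are a scalar plus a matrix of rank at most $2^{r+1}\beta n$.

Choose orthonormal $c_1,\dots,c_r\in\R^r$ successively. The vector $c_a$ minimizes the distance $\varrho_a$, in operator norm, from $c_a\cdot z$ to the sums of a scalar and a matrix of rank at most $2^a\beta n$. Let $E$ have the axes $\max(\varrho_a,R^{-\eta})c_a$. Then $z\in M_n(E)+\mathcal D$, up to constants.

Keep only the indices with $\varrho_a>R^{-\eta}$. After subtracting a scalar from $c_a\cdot z/\varrho_a$, we get a matrix $Z_a$ of norm $\ll R^\eta$, within distance $1$ of rank $2^a\beta n$. Put $Z_{r+1}=1$. We claim that each $Z=\sum t_aZ_a$ with $\max|t_a|=1$ has at least $2\beta n$ singular values $\gg1$. Let $a$ be the first index with $|t_a|\ge4^{a-r-1}$. The sum of the earlier terms is within $|t_a|/3$ of rank $(2^a-2)\beta n$. The sum of the other terms is at distance at least $|t_a|$ from rank $2^a\beta n$. This follows from the choice of $c_a$ if $a\le r$, and is clear if $a=r+1$. The claim follows.

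Let $w_1,\dots,w_m$ be the first rows of $\kappa$, and $v_1,\dots,v_m$ its last rows in reverse order. The event implies
\begin{equation}\label{eq-rows}
|w_i\cdot Z_av_j|\ll R^{-\eta}/\varrho_a\qquad(a\le r,\ i+j\le m+1).
\end{equation}
Choose the $v_j$ first. Call $j$ bad if, for some $Z$ as above, $Zv_j$ is within $R^{-\eps'\eta}$ of the span of the $Z_av_{j'}$ with $j'<j$ and $a\le r+1$. Use the claim and a net of $O(R^{2r\eta})$ values of $(t_a)$. Given the earlier vectors, $j$ is bad with probability $\ll R^{-\eps'\beta n\eta/2}$. So more than $\eps'm$ indices are bad with probability $\ll R^{-rp\eta}$.

Suppose that at most $\eps'm$ indices are bad. The $w_i$ arise by orthogonalizing independent unit vectors perpendicular to the $v_j$, and \eqref{eq-rows} implies the same inequalities for those vectors. So we may take the $w_i$ independent. Any subfamily of the $Z_av_j$, with $j$ good and $a\le r+1$, spans a volume $\gg R^{-(r+1)\eps'm\eta}$. The inequalities \eqref{eq-rows} hold on a ball of radius $\gg R^{-\eta}$, so orthogonality to each bad $v_j$ costs at most a factor $O(R^\eta)$. Hence $w_i$ satisfies \eqref{eq-rows} with probability
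\[\ll R^{-(m+1-i)\nu(z)+O(\eps'm\eta)}.\]
Multiply these bounds over $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-flat}]
It is enough to obtain $O(\eps)$-flat layers. Take $\alpha$ from Lemma \ref{lem-corner}, so small that $rp\le\eps n^2$. Let $N$ be large in terms of $\eps,\alpha,k$, and put $M=N^2$ and $\eta=2\ell/M$. The layers are $[u_l,u_{l+1}]$, with $u_l=-\ell+l\eta$. Let $v_l$ be the bounded vector $R^{u_l}(y-y[u_l])$, taken to precision $R^{-\eta}$. Put
\[\sH_l=\delta(v_l\mid y[u_l])=f(u_{l+1})-f(u_l),\qquad\sH_l(j)=\delta(\pi_j^\kappa v_l\mid y[u_l],\kappa),\]
where projections are also taken to precision $R^{-\eta}$.

\emph{Step 1: most layers have a small defect.} For $1\le j<n$, put $e_l(j)=\sH_l(j)+\sH_l(1-j)-\sH_l$. Let $\kappa'$ be an independent copy of $\kappa$ over $y$. The pair $(\kappa,\kappa')$ has codimension at most $2\Delta$ over $y$. So the determinant in Lemma \ref{lem-pair} is at least $R^{-8\Delta-o(1)}$, and the two projections determine $v_l$ up to dimension $O(\Delta)$. Hence $e_l(j)\ge-O(\Delta)$.

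For $N\le l\le M-N$, the chain rule and the hypothesis give
\[f(u_l)+\Delta\ge\delta(y[u_l,N\eta]\mid\kappa)\ge f(u_{l-N})-\Delta+\sum_{i=1-N}^N\sH_{l+i-1}(in/N).\]
Sum over $l$, discard the terms $i=0,N$, and pair $i$ with $-i$. The layers near the ends contribute $O(N^2n^2\eta)$. We obtain
\[\sum_l\sum_{i=1}^{N-1}e_l(\lceil in/N\rceil)\le O(Mn^2\eta).\]
So for all but $\eps M$ layers there is $i\in[(1-2\alpha)N,(1-\alpha)N]$ for which $j=\lceil in/N\rceil$ satisfies
\[e_l(j)\le O\Big(\frac{n^2\eta}{\eps\alpha N}\Big)\le\eps p\eta,\qquad p=\frac{(n-j)(n-j+1)}2.\]
Fix such a layer, and work over $y[u_l]$. Write $v=v_l$, $\sH=\sH_l$ and $\pi=\pi_j^\kappa$. Note that $\Delta\le\eps p\eta$. With $\varsigma=\delta(v\mid\kappa,\pi^\kappa_{1-j}v)$, the bound on $e_l(j)$ gives
\begin{equation}\label{eq-defect}
\delta(\pi v\mid\kappa)\le\varsigma+2\eps p\eta.
\end{equation}

\emph{Step 2: an upper bound for $\varsigma$.} Let $Y\ni v$ be a definable set of points of the grid of mesh $R^{-\eta}$, with dimension arbitrarily close to $\sH$. Let $P_\kappa$ be the number of pairs in $Y$ whose images under $\pi^\kappa_{1-j}$ agree up to $O(R^{-\eta})$. An independent copy of $v$ over $(\kappa,\pi^\kappa_{1-j}v)$ shows that the mean of $P_\kappa$ is at least $R^{\sH+\varsigma-\Delta-o(1)}$.

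Under the trace pairing, the kernel of $\pi^\kappa_{1-j}$ is the annihilator of the kernel of $\pi$. Put $\widehat Y(z)=\sum_{v'\in Y}e(R^\eta\sum_a\tr(z_av'_a))$. A majorant with Fourier transform supported in the dual box gives
\[P_\kappa\ll R^{rp\eta}\int_{|z|\le1,\ |\pi z|\le R^{-\eta}}|\widehat Y(z)|^2\,dz.\]
Define $\nu_0$ by $n^2\nu_0=(r-3\eps)n^2\eta-\sH$. The set where $\nu(z)\le\nu_0$ has measure $\ll R^{-\sH-2\eps n^2\eta+O(\eta)}$. There we use $|\widehat Y|\le\#Y$. On the complement we average over $\kappa$, and use Lemma \ref{lem-corner} and Parseval's identity. The result is
\begin{equation}\label{eq-slice}
\varsigma\le p\sH/n^2+5\eps p\eta.
\end{equation}

\emph{Step 3: flatness.} Let $v'$ be an independent copy of $v$ over $(\kappa,\pi v)$. Let $E$ and $\nu$ be attached to $z=v-v'$ by Lemma \ref{lem-corner}. We have
\[\delta(\kappa\mid v,v')=\delta(\kappa\mid v)+\delta(v'\mid v,\kappa)-\delta(v'\mid v),\qquad\delta(v'\mid v,\kappa)\ge\sH-\Delta-\delta(\pi v\mid\kappa).\]
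So $\codim(\kappa\mid v,v')\le\delta(\pi v\mid\kappa)+2\Delta$. As $|\pi z|\ll R^{-\eta}$, Lemma \ref{lem-corner} bounds this codimension below by $p\nu-\eps p\eta$. With \eqref{eq-defect} and \eqref{eq-slice}, we get $n^2\nu\le\sH+O(\eps n^2\eta)$.

On the other hand, $\delta(v'\mid v)\ge\sH-\Delta-rp\eta$. Since $z\in M_n(E)+\mathcal D$, the class of $v'$ modulo $M_n(E)$ has dimension $O(\eps n^2\eta)$ over $v$. Hence
\[n^2\nu\ge\delta(v'\mid E,\ v'\bmod M_n(E))\ge\sH-O(\eps n^2\eta).\]
It follows that $|\sH-n^2\nu|$ and $\delta(v'\bmod M_n(E)\mid E)$ are both $O(\eps n^2\eta)$. Since $v'$ has the same type as $v$, the layer is $O(\eps)$-flat.

\emph{Step 4: the proof of \eqref{eq-concave}.} Consider a flat layer and any $j$. Let $p'$ be the rank of $\pi_j^\kappa$ on $M_n(\R)$. Within a translate of $M_n(E)$, the fibers of $\pi_j^\kappa$ have dimension at most $(n^2-p')\nu$. So $\sH_l(j)\ge p'\sH_l/n^2-O(\eps n^2\eta)$. For $j=nu/\ell$, we have $p'/n^2=\int_u^\ell(\ell-|u'|)\ell^{-2}du'+O(1/n)$. Insert these bounds in
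\[f(0)+\Delta\ge\delta(y[0,\ell]\mid\kappa)\ge f(-\ell)-\Delta+\sum_l\sH_l(nu_{l+1}/\ell),\]
and sum by parts. The exceptional layers contribute $O(\eps n^2\ell)$.
\end{proof}

\end{document}
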